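# A short proof of the radial chemical distance bound in critical planar percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sosoe and Reeves proved that in critical bond percolation on $\mathbb Z^2$, conditionally on a connection from the origin to distance $n$, the shortest such connection has expected length at most $Cn^{2-\delta}\pi_3(n)$. Their proof builds on the shortcut estimates of Damron, Hanson and Sosoe for box crossings. We give a short proof of both theorems from standard a priori estimates. In fact we show that all connections between boundary points of an $n\times n$ square can be realized simultaneously by an open subgraph of expected size at most $Cn^{2-\delta}\pi_3(n)$.

## 1. Introduction

Consider bond percolation on $\mathbb Z^2$ with parameter $1/2$, and let $B_n=[-n,n]^2$. On the event $\{0\leftrightarrow\partial B_n\}$, let $S_n$ be the least number of edges in an open path from $0$ to $\partial B_n$. Let $\pi_3(n)$ be the probability that two disjoint open paths and one closed dual path lead from a fixed edge at the origin to $\partial B_n$.

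**Theorem 1** (Sosoe–Reeves [SR]). *There are $\delta>0$ and $C<\infty$ such that for all $n\ge1$,*
$$\mathbb E[S_n\mid 0\leftrightarrow\partial B_n]\le Cn^{2-\delta}\pi_3(n).$$

### Previous work

The lowest crossing of $B_n$ has expected length of order $n^2\pi_3(n)$ (Morrow–Zhang [MZ]). Kesten and Zhang [KZ] asked whether the shortest crossing is much shorter. Damron, Hanson and Sosoe showed that its expected length is $o(n^2\pi_3(n))$ [DHS1], and then that it is $O(n^{2-\delta}\pi_3(n))$ [DHS3]. The second proof constructs shielded shortcuts between five-arm points and uses a large deviation bound conditional on a three-arm event.

Sosoe and Reeves take the main technical estimate of [DHS3] as an input. Developing an idea from [DHS2], they build a radial path from successive innermost circuits. They then compare the environment seen from this path with the three-arm measure, by a case-by-case gluing argument.

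Reeves [R] extended this strategy to random-cluster models. On the triangular lattice, Đanković, Markering, Miller and Yuan [DMMY] recently obtained the scaling limit of the chemical distance and the existence of its exponent. For the strict upper bound on that exponent they refer to [DHS3].

### What is new

A *skeleton* of a square $\Lambda$ is a set $H$ of open edges of $\Lambda$ such that any two vertices of $\partial\Lambda$ joined by an open path in $\Lambda$ are also joined by a path in $H$. Let $T(\Lambda)$ be the least size of a skeleton.

**Theorem 2.** *There are $\delta>0$ and $C<\infty$ such that every lattice square $\Lambda$ of side $n\ge1$ satisfies*
$$\mathbb E\,T(\Lambda)\le Cn^{2-\delta}\pi_3(n).$$

Theorem 2 and its proof are, to our knowledge, new. Theorem 1 follows in a few lines, because skeletons of different squares can be patched together. The crossing theorem of [DHS3] also follows, since the shortest crossing of $B_n$ has at most $T(B_n)$ edges and a crossing exists with probability at least $1/2$.

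We assume no earlier result on shortcuts. We never condition on a three-arm event, and we need no five-arm points, shields or circuits with defects. Arm separation enters only through the usual quasi-multiplicativity of $\pi_3$. As in the earlier proofs, the resulting $\delta$ is very small.

### The idea

A skeleton can be built from paths that resemble the lowest crossing: they have three arms at each point, and the configuration on one side is unexplored. Since $n^2\pi_3(n)$ grows superlinearly, a circuit confined to a thin annulus is unusually short. We tile $\Lambda$ by random dyadic squares surrounded by such circuits and reroute each path along them. The observation about thin annuli comes from [DHS1], and the use of induction on scales to gain a power comes from [DHS3].

Those papers deliberately avoid building shortcuts in the unexplored region, because its rough boundary makes their length hard to control. Our main point is that this difficulty can be bypassed. We choose whole circuits, and pay for their whole length, *without reference to the path*. We then use only the parts that lie on its unexplored side.

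## 2. Conventions and standard inputs

Distances are in the sup norm. Squares are closed, axis-parallel and have corners in $\mathbb Z^2$. A *cell* is a unit square, identified with a dual vertex. A dual path is *closed* if it crosses only closed edges. Circuits are self-avoiding. The *dyadic* numbers are $1,2,4,\dots$

For $1\le r<R$, let $\pi_3(r,R)$ be the probability that the annulus between $\partial B_r$ and $\partial B_R$ is crossed by two vertex-disjoint open paths and a closed dual path. The usual conventions for the ends of the arms differ only by bounded factors.

We use the Harris–FKG inequality, Reimer's inequality $\mathbb P(A\circ B)\le\mathbb P(A)\mathbb P(B)$ for disjoint occurrence [Re], and the following three facts. All of them are also used in the earlier proofs.

**(A) Russo–Seymour–Welsh estimates** [G, §11.7]. There is $c_0>0$ such that for all $r\ge 1$, a $2r\times r$ rectangle has a lengthwise open crossing with probability at least $c_0$, and $\mathbb P(\partial B_r\leftrightarrow\partial B_{2r})\le1-c_0$. With FKG, these give the usual one-arm gluing bound
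$$\mathbb P(0\leftrightarrow\partial B_s,\ \partial B_{4s}\leftrightarrow\partial B_n)\le C\,\mathbb P(0\leftrightarrow\partial B_n),\qquad 1\le s\le n,\tag{1}$$
where the second connection is omitted if $4s\ge n$.

**(B) Quasi-multiplicativity** ([K]; see also [N]). For $1\le r<R$,
$$\pi_3(r)\,\pi_3(r,R)\le C\pi_3(R).$$

**(C) The three-arm exponent is less than one.** There are $c>0$ and $\eta\in(0,1/2)$ such that for $1\le r<R$,
$$\pi_3(r,R)\ge c\,(r/R)^{1-2\eta}.$$
This is a direct consequence of the Aizenman–Burchard *lower* bound on the length of open paths [AB]; see [DHS1, Lemma 3.1].

For a parameter $\delta\in(0,\eta]$, put
$$g(n)=n^{2-\delta}\pi_3(n).$$
By (B) and (C), with a constant that does not depend on $\delta$,
$$g(r)\le C\,(r/R)^{1+\eta}\,g(R),\qquad 1\le r\le R.\tag{2}$$
Taking $r=1$ gives $n\le Cg(n)$.

## 3. Theorem 2 implies Theorem 1

**Lemma 3 (patching).** *Let $Q_1,\dots,Q_m$ be squares, possibly overlapping, with skeletons $H_1,\dots,H_m$. Suppose that vertices $x,y$ are joined by an open path in $\bigcup Q_i$, and that neither is interior to any $Q_i$. Then $x$ and $y$ are joined by a path in $\bigcup H_i$.*

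*Proof.* Start with the given path. For $i=1,\dots,m$ in turn, consider each maximal run of consecutive edges of the current walk lying in $Q_i$. Both ends of the run are on $\partial Q_i$, so we may replace it by a path in $H_i$. After step $i$, each edge of the walk either belongs to $H_1\cup\dots\cup H_i$ or is an original edge contained in none of $Q_1,\dots,Q_i$. After step $m$, the walk lies in $\bigcup H_i$. ∎

*Proof of Theorem 1.* Take $\delta\le\eta$ as in Theorem 2. Since $S_1=1$, we may assume $n\ge2$. The rings
$$U_s=\{z: s\le\|z\|_\infty\le\min(4s,n)\},\qquad s\le n/2\text{ dyadic},$$
cover $\{1\le\|z\|_\infty\le n\}$. The ring $U_s$ has width between $s$ and $3s$, so it is the union of a family $\mathcal Q_s$ of at most $100$ squares of side $s$.

On $\{0\leftrightarrow\partial B_n\}$, apply Lemma 3 to a shortest open path from $0$ to $\partial B_n$ with its first edge removed. This gives
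$$S_n\le1+\sum_s\sum_{Q\in\mathcal Q_s}T(Q).$$

The event on the left of (1) contains $\{0\leftrightarrow\partial B_n\}$ and is independent of the edges in $U_s$. Hence $\mathbb E[T(Q)\mid0\leftrightarrow\partial B_n]\le C\,\mathbb ET(Q)$ for $Q\in\mathcal Q_s$. By Theorem 2 and (2),
$$\mathbb E[S_n\mid0\leftrightarrow\partial B_n]\le1+C\sum_{s\le n/2\text{ dyadic}}g(s)\le Cg(n).\qquad∎$$

## 4. Tight chords

Fix a square $\Lambda$. A *chord* is an oriented self-avoiding lattice path that has two distinct endpoints on $\partial\Lambda$ and otherwise lies in the interior of $\Lambda$. A chord $\gamma$ splits this interior into two Jordan domains, $\mathcal L(\gamma)$ on its left and $\mathcal R(\gamma)$ on its right. We say that an edge lies in one of these domains if its midpoint does.

A *branch* of $\gamma$ is a self-avoiding lattice path that starts at a vertex of $\gamma$ other than its endpoints, ends at a different vertex of $\gamma\cup\partial\Lambda$, and otherwise lies in $\mathcal R(\gamma)$. Call $\gamma$ *tight* if it is open and has no open branch. This event does not depend on the edges in $\mathcal L(\gamma)$.

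**Lemma 4.**

(a) *The open edges of $\partial\Lambda$, together with the edges of all tight chords, form a skeleton.*

(b) *Each oriented edge belongs to at most one tight chord. Hence each edge lies on at most two tight chords, and each interior vertex on at most four.*

(c) *The cell on the right of any edge of a tight chord is joined by a closed dual path to a cell touching $\partial\Lambda$.*

*Proof.* (a) A self-avoiding open path between boundary vertices splits into open boundary edges and open chords. So it suffices to join the endpoints $x,y$ of an open chord $\gamma$ by a chain of tight chords. We use induction on the area of $\mathcal R(\gamma)$.

If $\gamma$ is not tight, take an open branch $\beta$ from $u$ to $v$. If $v\in\gamma$, replace the part of $\gamma$ between $u$ and $v$ by $\beta$. If $v\notin\gamma$, replace $\gamma$ by the two chords $x\to u\to v$ and $v\to u\to y$ in $\gamma\cup\beta$. In either case, the right side of each new chord is one of the two components of $\mathcal R(\gamma)\setminus\beta$, so it has smaller area.

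(b), (c) Let $e$ be an oriented edge of a tight chord $\gamma$. Let $F$ be the set of cells reachable from the cell on the right of $e$ by closed dual paths inside $\Lambda$. The outer boundary $\Gamma$ of $F$ is a circuit. Each edge of $\Gamma$ borders a cell of $F$, and is either open or contained in $\partial\Lambda$.

Since $\gamma$ is open, $F$ and $\Gamma$ lie in the closure of $\mathcal R(\gamma)$, and $e$ belongs to $\Gamma$. Follow $\Gamma$ from $e$ in either direction. If it left $\gamma$ before reaching an endpoint of $\gamma$, then its continuation up to its next visit to $\gamma\cup\partial\Lambda$ would be an open branch. Therefore $\gamma\subset\Gamma$.

Thus $\gamma$ is the arc of $\Gamma$ through $e$ between consecutive visits to $\partial\Lambda$. Since $\Gamma$ is determined by $e$ and the configuration, this proves (b). The last edge of $\gamma$ borders a cell of $F$, which proves (c). ∎

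**Lemma 5 (three arms).** *Let $Q\subset\Lambda$ be a square of even side $s$ with $\operatorname{dist}(Q,\partial\Lambda)\ge2t$, for an integer $t\ge s$. The number $N(Q)$ of tight chords meeting $Q$ satisfies*
$$\mathbb EN(Q)\le C\pi_3(s,2t).$$

*Proof.* Consider the annulus of radii $s$ and $2t$ concentric with $Q$. Let $A$ be its three-arm event, and let $X$ be the maximal number of vertex-disjoint open crossings of it.

Each tight chord meeting $Q$ contains two disjoint open crossings, and Lemma 4(c) supplies a closed dual crossing. So $N(Q)=0$ outside $A$.

By Lemma 4(b), a vertex lies on at most four of these $2N(Q)$ open crossings. By Menger's theorem, some set of $X$ vertices meets all of them. Hence $N(Q)\le2X\mathbf 1_A$. Finally, Reimer's inequality and (A) give
$$\mathbb P(A,\ X\ge2+k)\le\pi_3(s,2t)(1-c_0)^k,\qquad k\ge0.$$
Summing over $k$ proves the lemma. ∎

The last lemma is deterministic. The circuits in it may intersect in any way.

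**Lemma 6 (rerouting).** *Let $\gamma$ be a chord, and let $\sigma_1,\dots,\sigma_m$ be circuits in the interior of $\Lambda$. There is a chord $\gamma'\subset\gamma\cup\bigcup\sigma_i$ with the same endpoints such that every edge of $\gamma'$ belongs to $\gamma$ or lies in $\mathcal L(\gamma)$, and no point of $\gamma'$ is strictly inside any $\sigma_i$.*

*Proof.* Consider the chords $\gamma'\subset\gamma\cup\bigcup\sigma_i$ that have the same start and end as $\gamma$ and satisfy $\mathcal L(\gamma')\subset\mathcal L(\gamma)$. Choose one for which $\mathcal L(\gamma')$ has least area. It lies in the closure of $\mathcal L(\gamma)$, which gives the first property.

Suppose a point $z\in\gamma'$ is strictly inside $\sigma_i$. Then $\gamma'$ meets $\sigma_i$ both before and after $z$, so in at least two vertices. The connected set $\mathcal L(\gamma')$ has points inside $\sigma_i$ (near $z$) and outside $\sigma_i$ (near $\partial\Lambda$), so it also meets $\sigma_i$. Hence some arc of $\sigma_i$ runs through $\mathcal L(\gamma')$ between two distinct vertices of $\gamma'$. Rerouting $\gamma'$ along this arc shrinks its left side, a contradiction. ∎

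## 5. Proof of Theorem 2

We will choose, in this order, a dyadic number $K\ge4$, an exponent $\delta\in(0,\eta]$, and a large number $M$. **In Steps 1–5, the constants $C,C_1,C_2$ do not depend on $K$, $\delta$, $M$ or $n$.**

We prove by induction on dyadic $n$ that
$$\mathbb ET(\Lambda)\le Mg(n)\qquad\text{for squares $\Lambda$ of side }n.\tag{3}$$
This suffices. Indeed, a square of any side $n$ is a union of at most four squares of dyadic side at most $n$, and Lemma 3 and (2) then apply.

Fix $\Lambda$ of dyadic side $n$, and assume (3) for all smaller dyadic sides. A *block* is a square $Q$, obtained from $\Lambda$ by repeated quartering, whose side $s=s_Q$ satisfies
$$s\ge K\qquad\text{and}\qquad\operatorname{dist}(Q,\partial\Lambda)\ge2s.$$
The quarters of a block of side greater than $K$ are again blocks. We record two counting facts.

- Let $Z$ be the set of edges of $\Lambda$ contained in no block. These edges are within distance $2K$ of $\partial\Lambda$, so $|Z|\le CKn$.
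- A maximal block of side $t$ lies within distance $6t$ of $\partial\Lambda$, because its parent is not a block. So there are at most $Cn/t$ maximal blocks of side $t$.

If $n\le4K$ there are no blocks, and the argument below does not use the induction hypothesis. It therefore covers the base case too.

### Step 1. Short circuits have probability bounded below

For a block $Q$ of side $s>K$, let
$$\mathcal A(Q)=\{z:s<\operatorname{dist}(z,Q)<2s\}.$$
This annulus lies in the interior of $\Lambda$. We claim that with probability at least $\rho:=(c_0/2)^{64K}$, it contains an open circuit surrounding $Q$ with at most
$$w(s):=C_1K^{-\eta}Mg(s)$$
edges.

Put $r=s/K$. The ring $\{z:s+r\le\operatorname{dist}(z,Q)\le s+3r\}$ lies in $\mathcal A(Q)$ and is tiled by $24K+32\le32K$ squares of side $r$. Call the union of two tiles sharing a side a *domino*. There are at most $64K$ dominoes.

By (A), a domino has a lengthwise open crossing with probability at least $c_0$. In that case, by Lemma 3, it has one with at most $T(Q_1)+T(Q_2)$ edges, where $Q_1,Q_2$ are its tiles. By the induction hypothesis and Markov's inequality, this sum exceeds $4Mg(r)/c_0$ with probability at most $c_0/2$. So the event
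$$\{\text{the domino has a lengthwise open crossing with at most }4Mg(r)/c_0\text{ edges}\}$$
has probability at least $c_0/2$.

These events are increasing. By FKG, they all occur with probability at least $\rho$. Since the ring is two tiles wide, the crossings then chain together into lengthwise crossings of its four sides, and these contain a circuit around $Q$. By (2), this circuit has at most
$$256\,c_0^{-1}KMg(s/K)\le C_1K^{-\eta}Mg(s)$$
edges, for a suitable constant $C_1$. This proves the claim.

### Step 2. A random tiling

Call a block of side greater than $K$ *good* if it has a circuit as in Step 1. Declare every block of side $K$ good. We take $M$ large enough that
$$w(K)\ge4K^2,\tag{4}$$
so that a block of side $K$ contains at most $w(K)$ edges.

A block is *selected* if it is good and is not contained in a larger good block. Every edge of $\Lambda$ outside $Z$ lies in a selected block.

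If $Q\subsetneq Q'$ are blocks, then $\mathcal A(Q)$ and $\mathcal A(Q')$ are disjoint, because $\operatorname{dist}(z,Q')<2s_Q\le s_{Q'}$ for $z\in\mathcal A(Q)$. So the blocks in a nested chain are good independently of one another.

Fix a maximal block $W$ of side $t$. By this independence and translation invariance, all blocks of side $2^{-m}t$ in $W$ have the same probability $q_m$ of being selected. We have $q_m\le(1-\rho)^m$. We also have $\sum_mq_m=1$, since exactly one block is selected in each chain from $W$ down to side $K$. Therefore
$$\sum_m2^{\delta m}q_m\le1+\sum_{m\ge0}(2^{\delta m}-1)(1-\rho)^m\le2,\tag{5}$$
provided $\delta$ is small enough in terms of $\rho$. This condition involves only $K$.

### Step 3. Rerouting on the unexplored side

For a deterministic chord $\gamma$, let $\lambda(\gamma)$ be the least length of a path between its endpoints that uses only

- edges of $\gamma$, whether open or not, and
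- open edges lying in $\mathcal L(\gamma)$.

If $\gamma$ is tight, such a path is open. So Lemma 4(a) gives
$$T(\Lambda)\le4n+\sum_\gamma\mathbf 1_{\{\gamma\text{ tight}\}}\,\lambda(\gamma).$$
The variable $\lambda(\gamma)$ depends only on the edges in $\mathcal L(\gamma)$, so it is independent of the event that $\gamma$ is tight. Hence
$$\mathbb ET(\Lambda)\le4n+\sum_\gamma\mathbb P(\gamma\text{ tight})\;\mathbb E\lambda(\gamma).\tag{6}$$

We claim that for every chord $\gamma$ and in every configuration,
$$\lambda(\gamma)\le|\gamma\cap Z|+\sum_{\text{blocks }Q\text{ meeting }\gamma}w(s_Q)\,\mathbf 1_{\{Q\text{ selected}\}},\tag{7}$$
where $|\gamma\cap Z|$ is the number of edges of $\gamma$ in $Z$.

To see this, take one circuit as in Step 1 for each selected block of side greater than $K$ that meets $\gamma$, and apply Lemma 6. The resulting chord $\gamma'$ is allowed in the definition of $\lambda(\gamma)$, and it avoids all of those blocks. So each edge of $\gamma'$ either lies on one of the chosen circuits, or is an edge of $\gamma$ lying in $Z$ or in a selected block of side $K$. Together with (4), this proves (7).

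Now take the expectation of (7), insert it into (6), and exchange the sums over $\gamma$ and $Q$. By Lemma 4(b), the terms $|\gamma\cap Z|$ contribute at most $2|Z|$. We obtain
$$\mathbb ET(\Lambda)\le CKn+\sum_{\text{blocks }Q}w(s_Q)\,\mathbb P(Q\text{ selected})\,\mathbb EN(Q).\tag{8}$$

### Step 4. Summation

Let $W$ be a maximal block of side $t$, and let $s=2^{-m}t\ge K$. There are $4^m$ blocks $Q\subset W$ of side $s$. Each is at distance at least $2t$ from $\partial\Lambda$, so $\mathbb EN(Q)\le C\pi_3(s,2t)$ by Lemma 5. By (B),
$$4^mg(s)\,\pi_3(s,2t)=t^2s^{-\delta}\,\pi_3(s)\,\pi_3(s,2t)\le C\,2^{\delta m}g(t).$$
By (5), the blocks contained in $W$ therefore contribute to (8) at most
$$CK^{-\eta}Mg(t)\sum_m2^{\delta m}q_m\le CK^{-\eta}Mg(t).$$

There are at most $Cn/t$ maximal blocks of side $t$, and (2) gives
$$\sum_{t\le n\text{ dyadic}}\frac nt\,g(t)\le Cg(n)\sum_{t\le n\text{ dyadic}}(t/n)^\eta\le Cg(n).$$
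Since also $n\le Cg(n)$, inequality (8) yields
$$\mathbb ET(\Lambda)\le C_2\,(K+K^{-\eta}M)\,g(n).\tag{9}$$

### Step 5. Choice of parameters

Choose a dyadic $K\ge4$ with $C_2K^{-\eta}\le1/2$. This fixes $\rho$. Next choose $\delta\in(0,\eta]$ so that the last inequality in (5) holds. Finally choose $M\ge2C_2K$ satisfying (4).

None of these choices depends on $n$. With them, (9) gives $\mathbb ET(\Lambda)\le Mg(n)$. This closes the induction and proves Theorem 2, and with it Theorem 1. ∎
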